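\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ext}{Ext}

\title[Stability in the Heights Theorem]{Sharp stability in the Heights Theorem for arbitrary Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Sari\'c proved that an integrable holomorphic quadratic differential on a hyperbolic Riemann surface is determined by its horizontal measured lamination. We find the optimal modulus of continuity in this theorem. If two differentials have norm at most one and their laminations are at Petersson distance $D$, then their $L^1$-distance is at most $CD\log(2+1/D)$, where $C$ is an absolute constant. The same estimate holds when $D$ is the $L^2$-distance between the heights of quadrilaterals. In both estimates the logarithm cannot be replaced by a function of slower growth.
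\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Delta/\Gamma$ be a Riemann surface covered by the unit disk, and let $A(X)$ be the space of holomorphic quadratic differentials with $\|\varphi\|_1=\int_X|\varphi|<\infty$. We use the same letter for an object on $X$ and for its lift to $\Delta$. By a theorem of Marden and Strebel \cite{MS2}, a regular horizontal trajectory $\ell\subset\Delta$ of $\varphi\in A(X)$ has two distinct endpoints on $S^1$, so it determines a hyperbolic geodesic $G(\ell)$. The image under $G$ of the transverse measure $d\ell$ is the {\it horizontal measured lamination} $\nu_\varphi$, a $\Gamma$-invariant measure on the space of geodesics.

For closed surfaces, $\varphi\mapsto\nu_\varphi$ is a homeomorphism onto the space $ML(X)$ of measured laminations (Hubbard and Masur \cite{HM}). Injectivity is the Heights Theorem. It is due to Marden and Strebel \cite{MS1} for parabolic surfaces, to Strebel \cite{St2} for the disk, and to \v Sari\'c \cite{S1} for all $X$. \v Sari\'c later described the image \cite{S2,S3}. \v Sari\'c and Shima \cite{SSh} proved that $i(\nu_\varphi,\nu_\psi)$ is continuous in the $L^1$-norm, and Sagman and \v Sari\'c \cite{SS} studied the realization of pairs of laminations. These results do not estimate $\varphi-\psi$ in terms of $\nu_\varphi-\nu_\psi$. We give such an estimate, with a constant that does not depend on the surface.

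For a geodesic $g$ with endpoints $a,b$ and a measured lamination $\mu$, set
$$
\theta_g=\frac{(a-b)^2\,dz^2}{(z-a)^2(z-b)^2},\qquad \Theta_\mu=\int\theta_g\,d\mu(g).
$$
This is the {\it Petersson series} of $\mu$. On a closed surface it represents, up to a constant, the differential of the length of $\mu$ \cite{G1}. Write $|\varphi|=|\varphi|_h\,dA$, where $dA$ is the hyperbolic area, and $\|\varphi\|_2^2=\int_X|\varphi|_h^2\,dA$. The {\it Petersson distance}
$$
D(\varphi,\psi)=\|\Theta_{\nu_\varphi}-\Theta_{\nu_\psi}\|_2
$$
depends only on $\nu_\varphi-\nu_\psi$ and is finite (Lemma \ref{lem:mass}). Let $\omega$ be the increasing function
$$
\omega(x)=x\log(2+1/x),\qquad \omega(0)=0.
$$
We prove (see Sections \ref{sec:closed} and \ref{sec:general})

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every hyperbolic Riemann surface $X$ and all $\varphi,\psi\in A(X)$ of norm at most one,
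$$
\|\varphi-\psi\|_1\le C\,\omega\big(D(\varphi,\psi)\big).
$$
\end{thm}

The case $\nu_\varphi=\nu_\psi$ is the main theorem of \cite{S1}, which is not used in the proof.

The estimate can also be stated in terms of heights. If $Q=[a,b]\times[c,d]$ is a box of geodesics, then $\nu_\varphi(Q)$ is the total height of the horizontal trajectories joining two opposite sides of the quadrilateral $\Delta(a,b,c,d)$. Fix a box $Q$ around the geodesic $(-1,1)$. For $v\in T^1\Delta$, let $Q_v$ be its image under the M\"obius isometry that sends the positive unit vector at $0$ to $v$. Put
$$
D_Q(\varphi,\psi)^2=\int_{T^1X}\big|\nu_\varphi(Q_v)-\nu_\psi(Q_v)\big|^2\,dv .
$$
Then we have (see Proposition \ref{prop:box})

\begin{thm}\label{thm:box}
If $Q$ is sufficiently small, then Theorem \ref{thm:main} holds with $D_Q$ in place of $D$ and with a constant that depends only on $Q$.
\end{thm}

The modulus $\omega$ is optimal in both theorems (see Section \ref{sec:sharp}).

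\begin{thm}\label{thm:sharp}
There are $c>0$, closed surfaces $X_n$ and distinct $\varphi_n,\psi_n\in A(X_n)$ of norm at most one such that $D(\varphi_n,\psi_n)\to0$ and
$$
\|\varphi_n-\psi_n\|_1\ge c\,\omega\big(D(\varphi_n,\psi_n)\big).
$$
The same holds for $D_Q$.
\end{thm}

The genus of $X_n$ tends to infinity, so optimality refers to estimates that hold on all surfaces at once. One could also measure $\nu_\varphi-\nu_\psi$ by the heights of simple closed curves, normalized by the square roots of their extremal lengths. We do not prove the analogous estimate for that distance.

The main work is on closed surfaces. There we join two laminations by a straight segment in the linear structure that Kerckhoff \cite{K} and Thurston \cite{T} put on $ML(X)$. Section \ref{sec:var} bounds the variation of the height between two zeros of $\varphi$ by a weighted distance between the corresponding ideal triangles of $\nu_\varphi$. It uses Bonahon's transverse cocycles \cite{Bo} and the description of laminations in Minkowski space due to Mess \cite{Me}. A zero can be far from its triangle, and the Hardy inequality of Section \ref{sec:hardy} controls this displacement. Its constant in $L^q$ is of order $1/(2-q)$, which produces the logarithm. Section \ref{sec:closed} applies this to the deficit in the minimal norm property of Marden--Strebel \cite{MS1} and Gardiner \cite{G2}.

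Throughout, $C$ and $c$ are positive absolute constants unless stated otherwise.

\section{Petersson series of horizontal measured laminations}

Let $d$ and $ds$ be the hyperbolic distance and length element, and let $B_R$ be the hyperbolic ball of radius $R$ about $0$. For $a>1$ the function $e^{-ad(0,\cdot)}$ is integrable on $\Delta$. Hence convolution with $e^{-ad}$ is bounded on $L^1(X)$ and $L^2(X)$. If the injectivity radius at the image of $0$ is at least $\iota$, then also
\begin{equation}\label{eq:poincare}
\sum_{\gamma\in\Gamma}e^{-ad(0,\gamma y)}\le C(a,\iota)\qquad(y\in\Delta).
\end{equation}
We have $|\theta_g|_h(z)=\sech^2d(z,g)\le C\int_ge^{-2d(z,y)}ds(y)$. Thus $|\Theta_\mu|_h\le m_\mu$, where
$$
m_\mu(z)=\int\sech^2d(z,g)\,d\mu(g).
$$

\begin{lem}\label{lem:mass}
Let $\varphi\in A(X)$ and $m=m_{\nu_\varphi}$.

{\rm(a)} If $K_R$ is the $R$-neighborhood of a closed set $K\subset X$, then
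$$
\|m\|_{L^2(X\setminus K_R)}\le Ce^{-R/2}\|\varphi\|_1^{1/2}+C\Big(\int_{X\setminus K}|\varphi|\Big)^{1/2}.
$$
In particular, $\|\Theta_{\nu_\varphi}\|_2\le\|m\|_{L^2(X)}\le C\|\varphi\|_1^{1/2}$.

{\rm(b)} The trajectories that miss $B_R$ contribute at most $C(\iota)e^{-R/2}\|\varphi\|_1^{1/2}$ to $m(0)$.
\end{lem}

\begin{proof}
For $z$ on a regular trajectory $\ell$, let $y_z$ be the point of $G(\ell)$ nearest to $z$. The projection maps $\ell$ onto $G(\ell)$, and its derivative has norm at most $2e^{-d(z,y_z)}$. Also $ds\,d\ell=|\varphi|_h^{1/2}dA$. So for $F\ge0$ and a family $\mathcal L$ of trajectories,
\begin{equation}\label{eq:proj}
\int_{\mathcal L}\int_{G(\ell)}F\,ds\,d\ell\le2\int_{\bigcup\mathcal L}F(y_z)e^{-d(z,y_z)}|\varphi|_h^{1/2}dA(z).
\end{equation}

(a) Let $f\ge0$ vanish on $K_R$ and have norm one in $L^2(X)$. Put $f_1=f*e^{-2d}$ and $f_2=f^2*e^{-2d}$. The Cauchy--Schwarz inequality gives $f_1(y)^2e^{-2d(z,y)}\le Cf_2(z)$. Apply (\ref{eq:proj}) to the restriction of $f_1$ to a fundamental set. The points $z$ with $y_z$ in that set form another fundamental set, so
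$$
\int_Xfm\,dA\le C\int_Xf_2^{1/2}|\varphi|_h^{1/2}dA .
$$
Since $\int_Xf_2\,dA\le C$ and $\int_Kf_2\,dA\le Ce^{-R}$, the claim follows.

(b) Take $F=e^{-2d(0,\cdot)}$ and use $2d(0,y_z)+d(z,y_z)\ge d(0,y_z)+d(0,z)$. The contribution is at most
$$
C\Big(\int_{\Delta\setminus B_R}e^{-2d(0,z)}dA\Big)^{1/2}\Big(\int_\Delta e^{-2d(0,y_z)}|\varphi|\Big)^{1/2},
$$
and (\ref{eq:poincare}) bounds the last integral by $C(\iota)\|\varphi\|_1$.
\end{proof}

Since $\mu(Q_v)\le C(Q)\,m_\mu(z)$ for $v$ based at $z$, the distance $D_Q$ is finite too. The next proposition reduces Theorem \ref{thm:box} to Theorem \ref{thm:main}.

\begin{prop}\label{prop:box}
If $Q$ is sufficiently small, then $D\le C(Q)\,D_Q$.
\end{prop}

\begin{proof}
Let $\kappa_v$ be the image of $dz^2$ under the isometry associated with $v$. Then $|\kappa_v|_h(z)\le Ce^{-2d(z,v)}$. The integral of $\kappa_v$ over $\{v:g\in Q_v\}$ is a holomorphic quadratic differential invariant under all translations along $g$. It therefore equals $c_Q\theta_g$, with $c_Q$ independent of $g$. Evaluate at $0$ for $g=(-1,1)$. As $Q$ shrinks to $g$, the ratio of $c_Q$ to the Liouville measure of $Q$ tends to a positive multiple of $\int_{\mathbb R}\sech^4(s/2)\,ds$. So $c_Q\ne0$ for small $Q$. By Fubini's theorem,
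$$
c_Q(\Theta_{\nu_\varphi}-\Theta_{\nu_\psi})=\int_{T^1\Delta}\big(\nu_\varphi(Q_v)-\nu_\psi(Q_v)\big)\kappa_v\,dv,
$$
and convolution with $e^{-2d}$ is bounded on $L^2(X)$.
\end{proof}

\section{Variations of measured laminations on closed surfaces}\label{sec:var}

In Sections \ref{sec:var}--\ref{sec:closed} the surface $X$ is closed. We give $ML(X)$ its train track coordinates and use the following known facts.

\smallskip
(1) The extremal length of $\mu=\nu_\varphi$ satisfies $\Ext(\mu)=\|\varphi\|_1=\sup_\lambda i(\mu,\lambda)^2/\Ext(\lambda)$ \cite{GM}. The intersection number is locally Lipschitz \cite{LS}, and hence so is $\Ext$.

(2) The map $\mu\mapsto\Theta_\mu$ is a homeomorphism of $ML(X)$ onto $A(X)$ (\cite{K}, \cite[Section 5]{T}; see \cite{W} for its regularity).

(3) Call $\varphi$ and $\nu_\varphi$ {\it generic} if $\varphi$ has simple zeros and no horizontal saddle connections. Almost every lamination is generic. At a generic point, $\varphi\mapsto\nu_\varphi$ is a local diffeomorphism, given by the imaginary parts of the periods of $\sqrt\varphi$ \cite{HM,Du}. The zeros $p\in\Delta$ correspond to the complementary regions of $\nu_\varphi$, which are ideal triangles. Let $c_p$ be the center of the triangle of $p$. For two fixed zeros and $\varphi'$ near $\varphi$, the number $i(\nu_{\varphi'},[c_p,c_{p'}])$ is the vertical distance between the corresponding zeros of $\varphi'$.

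(4) (Bonahon's gap formula \cite{Bo}.) Let $\mu_t$ be differentiable at $t=0$, with $\mu_0$ generic. Let $x:[0,l]\to\Delta$ be a geodesic arc with endpoints off the support of $\mu_0$. Then $x(s)$ is off the support for almost every $s$, and for these $s$ the derivative $a(s)=\frac d{dt}\big|_0i(\mu_t,x[0,s])$ exists and defines an integrable function. If $\phi$ is a smooth function of geodesics, and $\bar\phi$ is Lipschitz with $\bar\phi(s)=\phi(g)$ whenever a leaf $g$ of $\mu_0$ contains $x(s)$, then
\begin{equation}\label{eq:gap}
\frac d{dt}\Big|_0\int_{g\cap x[0,s]\ne\emptyset}\phi\,d\mu_t=a(s)\bar\phi(s)-\int_0^sa\,\bar\phi' .
\end{equation}

(5) If $\phi$ is H\"older with compact support, then $\int\phi\,d\mu$ is locally Lipschitz in $\mu$ and has directional derivatives. This follows from the expansion in \cite{Bo}: the mass along an edge path of length $k$ in a train track is piecewise linear with Lipschitz constant $O(k)$, polynomially many such paths occur, and the oscillation of $\phi$ over each is exponentially small. The derivatives of the length of $\mu$ on Teichm\"uller space are integrals of this kind, so the same holds for $\Theta_\mu$.
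\smallskip

Fix a path $\varphi_t$ that is differentiable at $t=0$, with $\varphi=\varphi_0$ generic. Let $\mu_t=\nu_{\varphi_t}$, denote derivatives at $t=0$ by dots, and put
$$
\mathfrak a(p,p')=\frac d{dt}\Big|_0i(\mu_t,[c_p,c_{p'}]),\qquad
\rho(x)^2=\int_\Delta|\dot\Theta|_h^2(y)\,e^{-3d(x,y)/2}dA(y).
$$
Then $\|\rho\|_{L^2(X)}\le C\|\dot\Theta\|_2$ and $\rho(x)\le e^{d(x,y)}\rho(y)$. Let $d_\rho$ be the distance on $\Delta$ defined by $\rho\,ds$.

\begin{lem}\label{lem:rho}
We have $\int_{[x,y]}\rho\,ds\le2d_\rho(x,y)$ for every hyperbolic segment. Moreover $d_\rho(x,c_p)\le C\max_Hd_\rho(x,H)$, where $H$ ranges over the three half-planes complementary to the triangle of $p$.
\end{lem}

\begin{proof}
The nearest point projection to a geodesic increases $\rho$-lengths by a factor of at most $2$. This gives the first claim. For the second, choose $H$ whose closure contains the endpoint of the ray from $c_p$ pointing away from $x$. Then $d(x,H)\ge d(c_p,H)=\frac12\log3$, so $d_\rho(x,H)\ge c\rho(x)$. Seen from $c_p$, all points of $H$ make an angle of at least $\pi/3$ with $x$. So the projection of a path from $x$ to $H$ covers $[x,c_p]$ except for a final piece of length at most $\frac12\log3$. These two bounds give the claim.
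\end{proof}

\begin{prop}\label{prop:cocycle}
For all zeros $p,p'$ we have $|\mathfrak a(p,p')|\le Cd_\rho(c_p,c_{p'})$.
\end{prop}

\begin{proof}
Use the hyperboloid model in $\mathbb R^{2,1}$. Let $S_x$ be the circle of null vectors $v$ with $\langle v,x\rangle=-1$. For a $1$-homogeneous function $\xi$ on the future light cone put $|\xi|_x=\max_{S_x}|\xi|$. We regard vectors as linear functions. Let $n_g$ be the unit normal to $g$ pointing away from $c_p$, and define
$$
\xi_t=\int\max(\langle n_g,\cdot\rangle,0)\,d\mu_t(g),\qquad V_t(y)=\int_{g\cap[c_p,y]\ne\emptyset}n_g\,d\mu_t(g).
$$
The function $\xi_t$ is continuous. We have $\xi_t\ge V_t(y)$, with equality at the ideal points of the complementary region of $\mu_t$ that contains $y$.

On the circle $S_0$ of the origin of $\Delta$, the Fourier coefficients of $\xi_t$ satisfy
\begin{equation}\label{eq:fourier}
\Theta_{\mu_t}=-2\pi\sum_{k\ge2}(k^3-k)\,\hat\xi_t(k)\,z^{k-2}dz^2 .
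\end{equation}
Indeed, for one geodesic with endpoints $e^{\pm i\alpha}$ the coefficient of $z^{k-2}$ on either side is $2k\cos k\alpha-2\cot\alpha\sin k\alpha$. Since $A(X)$ is finite-dimensional, we can add the same vector, depending on $t$, to $\xi_t$ and $V_t$ so that $\xi_t$ has a derivative $\dot\xi$ in the uniform norm. By (\ref{eq:fourier}), $\rho(0)^2$ is comparable to $\sum_{k\ge2}k^{3/2}|\hat{\dot\xi}(k)|^2$. The choice of the origin is arbitrary, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:approx}
\min_{B\in\mathbb R^{2,1}}|\dot\xi-B|_x\le C\rho(x)\qquad(x\in\Delta).
\end{equation}

Let $y$ lie in a triangle of $\mu_0$ with vertices $v_1,v_2,v_3$. The support of $\mu_0$ is maximal, so the supports of $\mu_t$ converge to it. Hence the region of $\mu_t$ containing $y$ has ideal points $v_i^t\to v_i$. The linear function $V_t(y)-V_0(y)$ is at most $\xi_t-\xi_0$ at $v_i$ and at least $\xi_t-\xi_0$ at $v_i^t$. As the $v_i$ form a basis, $\dot V(y)$ exists and
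\begin{equation}\label{eq:vertex}
\langle\dot V(y),v_i\rangle=\dot\xi(v_i),\qquad i=1,2,3 .
\end{equation}

Assume $p\ne p'$ and parametrize $[c_p,c_{p'}]$ by arclength as $x(s)$, $0\le s\le l$. Here $l\ge\log3$. On the support of $\mu_0$, let $n(s)$ be the normal to the leaf through $x(s)$. In an intermediate triangle, let it be the normal to the geodesic from $x(s)$ to the common vertex $v$ of the two sides that are crossed. In the first and last triangle let it be constant. The geodesics used are disjoint, so $n$ is Lipschitz. In an intermediate triangle $n'$ is orthogonal to $n$ and $v$, so it is a multiple of $v$. Everywhere $|n|_{x(s)}+|n'|_{x(s)}\le C$.

By (\ref{eq:gap}), $W=\dot V-an$ is absolutely continuous in $s$, with $W'=-an'$. Hence $\langle W,n\rangle'=\langle\dot V,n'\rangle$ and $a=\langle\dot V,n\rangle-\langle W,n\rangle$. For every Lipschitz path of vectors $B(s)$ it follows that
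$$
\mathfrak a(p,p')=\Big[\langle\dot V-B,n\rangle\Big]_0^l-\int_0^l\langle\dot V-B,n'\rangle\,ds+\int_0^l\langle B',n\rangle\,ds .
$$
Choose $B$ by applying (\ref{eq:approx}) at points about one unit apart and interpolating linearly. Then $|\dot\xi-B|_{x(s)}+|B'|_{x(s)}\le C\rho(x(s))$. By (\ref{eq:vertex}), both integrands are at most $C\rho(x(s))$ in absolute value. The same bound holds for the boundary terms, because $x(0)$ and $x(l)$ are the centers of their triangles. Lemma \ref{lem:rho} finishes the proof.
\end{proof}

Let a closed curve $\ell$ represent $\gamma\in\Gamma$, and let the axis of $\gamma$ cross the triangle of $p$. Then $\frac d{dt}\big|_0i(\mu_t,\ell)=\mathfrak a(p,\gamma^kp)/k$ for all $k\ge1$. Denote this number by $\mathfrak a(\ell)$. Letting $k\to\infty$ we get
\begin{equation}\label{eq:closedcurve}
|\mathfrak a(\ell)|\le C\int_\ell\rho\,ds .
\end{equation}
Finitely many intersection numbers embed $ML(X)$ piecewise linearly. So (\ref{eq:closedcurve}) shows that the derivative of the locally Lipschitz homeomorphism $\mu\mapsto\Theta_\mu$ has a bounded inverse almost everywhere. Such a map is locally quasiconformal, so its inverse is absolutely continuous on lines, with locally bounded derivative. Thus {\it the map $\mu\mapsto\Theta_\mu$ is locally bi-Lipschitz.} The constants in this last statement depend on $X$ and do not enter our estimates.

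\section{A Hardy inequality for the flat metric}\label{sec:hardy}

We keep the generic $\varphi$ and the function $\rho$. In this section and the next, geodesics, angles and $L^q$-norms refer to the flat metric of $\varphi$. On $\Delta$ this metric is complete and CAT(0), with cone angle $3\pi$ at each zero (see \cite{St1} for its geodesics). Write $\rho\,ds=\varrho\,|\varphi|^{1/2}$, so that $\|\varrho\|_2\le C\|\dot\Theta\|_2$.

Let $u:\Delta\to T$ be the projection to the tree of horizontal leaves. It maps each flat geodesic monotonically onto an arc. The tree $T$ is also dual to $\nu_\varphi$. Let $o:\Delta\to T$ be the continuous map that collapses the leaves and triangles of $\nu_\varphi$. For $E\subset\Delta$ define
$$
\delta(y,E)=d_\rho\big(y,o^{-1}(u(E))\big).
$$
The three horizontal rays from a zero $p$ divide $\Delta$ into three open convex {\it sectors}. For a sector $U$, the set $u(U)$ is a component of $T\setminus\{u(p)\}$, and $o^{-1}(u(U))$ is a half-plane complementary to the triangle of $p$.

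An {\it oriented point} is a regular point $y$ with a choice of the upward vertical direction. Let $h(y)$ be the height of the largest zero-free Euclidean triangle
$$
\{(x,-t):\ 0\le t<h,\ |x|\le10t\}
$$
with apex $y$. We call it the {\it triangle of $y$}. Its base contains exactly one zero $p(y)$. A function of oriented points is regarded as a function on $X$ by taking the larger of its two values. This changes its $L^q$-norm by a bounded factor.

\begin{prop}\label{prop:hardy}
The function $H(y)=d_\rho(y,c_{p(y)})/h(y)$ satisfies
$$
\|H\|_q\le\frac C{2-q}\,\|\varrho\|_q\qquad(3/2\le q<2).
$$
\end{prop}

\begin{proof}
Call a zero $p$ {\it visible} from an oriented point $y$ if $[y,p)$ contains no zero and starts into the triangle of $y$. Let $\tau_p$ be the length of $[y,p]$, and let $U_p$ be the sector at $p$ that contains $y$. Let $W_p$ be the set of points $z$ with $p\in[y,z]$. Define
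$$
S_p=\big(\delta(y,U_p)-2\delta(y,W_p)\big)_+,\qquad
S(y)=\max_{p\text{ visible}}\frac{S_p}{\tau_p},\qquad
\sigma(y)=\delta(y,U_{p(y)}).
$$
The segment to a visible zero meets the base of the triangle of $y$. Therefore
\begin{equation}\label{eq:visible}
\tau_p\ge h(y),\qquad U_p\supset U_{p(y)},\qquad S_p\le\delta(y,U_p)\le\sigma(y).
\end{equation}
By compactness of $X$, the functions $h$ and $\sigma$ are bounded. Also $11h$ is at least the distance to the zeros. So $\|\sigma/h\|_q<\infty$.

\smallskip
{\it Step 1. For $\lambda>0$, at most three visible zeros satisfy $S_p>0$ and $\lambda<\delta(y,U_p)\le2\lambda$.}

For such $p$ we have $o(y)\notin u(U_p)$, so $u(p)\in[u(y),o(y)]$ and the sectors $U_p$ are nested. Given finitely many of these zeros, let $p_0$ have the largest sector. Every other $p$ lies in $U_{p_0}$ and satisfies $\delta(y,W_p)<\lambda<\delta(y,U_{p_0})$. So $W_p\not\subset U_{p_0}$, and $p$ is the first zero on a geodesic from $y$ to the line $\partial U_{p_0}$.

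The points $b\in\partial U_{p_0}$ for which $[y,b)$ has no zero form an interval containing $p_0$. Indeed, by the Gauss--Bonnet formula, two such segments and the line bound a zero-free triangle. Off this interval, the initial direction of $[y,b]$ is continuous in $b$ and takes countably many values. So it is constant on each of the at most two components. This leaves two possibilities for $p$.

\smallskip
{\it Step 2. We have}
\begin{equation}\label{eq:fan}
\|S\|_q^q\le\frac C{2-q}\,\|\varrho\|_q\,\|\sigma/h\|_q^{q-1}.
\end{equation}

Let $y$ move along a zero-free ray from $p$, with arclength $\tau$. The sets $U_p$ and $W_p$ stay fixed, so $|dS_p/d\tau|\le3\varrho$. Since the distance from $u(y)$ to $o(y)$ is bounded, $S_p=0$ for large $\tau$. Integration by parts gives
$$
(2-q)\int_0^\infty(S_p/\tau)^q\,\tau\,d\tau\le3q\int_0^\infty\varrho\,(S_p/\tau)^{q-1}\,\tau\,d\tau .
$$
Integrate over the directions and sum over the zeros in $X$. By Step 1 and (\ref{eq:visible}), a geometric series gives $\sum_p(S_p/\tau_p)^{q-1}\le C(\sigma/h)^{q-1}$ at every $y$. H\"older's inequality yields (\ref{eq:fan}).

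\smallskip
{\it Step 3. Reduction to squares.}

Fix a zero $p$ and a sector $U$ at $p$. Their {\it cell} is the set of oriented points $y\in U$ with $p(y)=p$. Use natural coordinates $y=(x,t)$ centered at $p$, so that $t=h(y)$. The base of the triangle of $y$ is $[-\alpha,\beta]$, where $\alpha=10t-x$ and $\beta=10t+x$. The cell is a bounded part of the quadrant $\alpha,\beta>0$, and it is stable under decreasing either coordinate. If $(0,b)^2$ is the largest square in it, then $\min(\alpha,\beta)\le b$ on the cell.

Let $f\ge0$ satisfy $|\nabla f|\le\varrho$. Since $q\ge3/2$, the one-dimensional Hardy inequality gives
$$
\int_b^{b'}\frac{f^q}{\beta^q}\,d\beta\le C\int_{b/2}^b\frac{f^q}{\beta^q}\,d\beta+C\int_{b/2}^{b'}\varrho^q\,d\beta
$$
on each segment of the cell with $\alpha<b$ fixed. The same holds with $\alpha$ and $\beta$ interchanged. Hence
\begin{equation}\label{eq:cell}
\int_{\rm cell}(f/h)^q\le C\int_{\rm square}(f/h)^q+C\int_{\rm cell}\varrho^q .
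\end{equation}

\smallskip
{\it Step 4. Estimates in a square.}

Let $Mf(y)$ be the supremum of the averages of $|f|$ over horizontal and vertical segments issuing from $y$. By the maximal ergodic theorem, $\|Mf\|_q\le C\|f\|_q$. Let $y=(x,t)$ lie in the square. Then so do $\bar y=(-x,t)$ and $[y,\bar y]$. Put $\bar Mf(y)=Mf(y)+Mf(\bar y)$. We ignore a null set of points $y$.

Let $U_1$ be one of the other two sectors at $p$, and let $U_2$ be the remaining one. Measure angles at $p$ so that $U_1$, $U$, $U_2$ correspond to $(-\pi,0)$, $(0,\pi)$, $(\pi,2\pi)$. Let $y_1\in\{y,\bar y\}$ be the point with angle in $(0,\pi/2)$. Follow the vertical line from $y_1$ into $U_1$, to a point $y'$ at depth $t'\in[t,2t]$. Orient $y'$ so that its downward direction points back to $y_1$. Both $y_1$ and $y'$ are within $d_\rho$-distance $Ct\bar M\varrho(y)$ of $y$.

The points $y'$, $p$ and the foot of the vertical line form a right triangle with legs $t'$ and $|x|\le10t'$. By CAT(0) comparison, $[y',p]$ starts into the triangle of $y'$ and arrives at $p$ at an angle in $[-\pi/2,0]$. Its first zero $p'$ is therefore visible from $y'$, at distance at most $12t$. The sector at $p'$ containing $y'$ lies in $U_1$. By (\ref{eq:visible}), $h(y')\le12t$ and $\sigma(y')\ge\delta(y',U_1)$. Averaging over $t'$ gives
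\begin{equation}\label{eq:lower}
\delta(y,U_1)/t\le C\bar M(\sigma/h)(y)+C\bar M\varrho(y).
\end{equation}

We claim that also
\begin{equation}\label{eq:upper}
\sigma(y)/t\le C\bar MS(y)+C\bar M\varrho(y).
\end{equation}
Assume $\sigma(y)>0$ and choose $z$ with $u(z)=o(y)$. Then $z\notin U$, and we label the sectors so that $z\in\overline{U_2}$. Let $\vartheta\in[\pi,2\pi]$ be the angle of $[p,z]$, with $\vartheta=2\pi$ if $z=p$. There are three cases.

If $\vartheta\ge3\pi/2$, then $p\in[y_1,z]$. So the set $W_p$ defined by $y_1$ satisfies $\delta(y,W_p)=0$.

If $\delta(y,U_1)\le\sigma(y)/4$, then $\delta(y,W_p)\le\sigma(y)/4$. Indeed $p\in W_p$, and every path in $T$ from $o(y)$ to $u(U_1)$ passes through $u(p)$. In these two cases $S_p\ge\sigma(y)/2-Ct\bar M\varrho(y)$ at $y_1$.

Otherwise $\vartheta<3\pi/2$, so $[y',p]\cup[p,z]$ is a geodesic and $z$ lies in the set $W_{p'}$ defined by $y'$. Moreover $\delta(y,U_{p'})\ge\delta(y,U_1)>\sigma(y)/4$. Thus $S_{p'}\ge\sigma(y)/4-Ct\bar M\varrho(y)$ at $y'$, for every $t'\in[t,2t]$. In all three cases (\ref{eq:upper}) follows.

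\smallskip
Now sum (\ref{eq:cell}) over the cells. Together with (\ref{eq:upper}) this gives $\|\sigma/h\|_q\le C\|S\|_q+C\|\varrho\|_q$. Then (\ref{eq:fan}) gives $\|\sigma/h\|_q\le C\|\varrho\|_q/(2-q)$. By (\ref{eq:cell}) and (\ref{eq:lower}), the same bound holds for the other two sectors at $p(y)$. Lemma \ref{lem:rho} completes the proof.
\end{proof}

\section{The stability estimate on closed surfaces}\label{sec:closed}

\subsection{A small form representing the variation}

Let $\eta=\operatorname{Im}\big(\dot\varphi/(2\sqrt\varphi)\big)$, where $\operatorname{Im}\sqrt\varphi$ is positive on the upward unit vector $e$. This closed form changes sign with the orientation, and
\begin{equation}\label{eq:normdot}
\frac d{dt}\Big|_0\|\varphi_t\|_1=2\int_X\eta(e)\,|\varphi| .
\end{equation}

Let $L\subset T$ be an oriented line and let $\Omega_L$ be the interior of $u^{-1}(L)$, with the induced upward direction. Consider two points with distinct images in $L$, each of them in $\Omega_L$ or a zero. They are joined by an arc transverse to the horizontal foliation, obtained by pushing a flat geodesic off the intermediate zeros. Such an arc persists for small $t$. So the integral of $\eta$ along it is the derivative of the vertical distance between its endpoints. Vertical distances add along $L$. Consequently $\eta$ has a primitive $\Phi_L$ on $\Omega_L$, which extends to the zeros over $L$, and
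\begin{equation}\label{eq:primitive}
\Phi_L(p')-\Phi_L(p)=\mathfrak a(p,p')\qquad\text{if $u(p)$ precedes $u(p')$ on $L$.}
\end{equation}

Let $r(y)$ be the distance from $y$ to the zeros, and let $N(y,\kappa)$ be the Euclidean disk about $y$ of radius $\kappa r(y)$. Put
$$
\mathcal M(y)=\frac1{r(y)}\int_{N(y,1/2)}\frac{H(z)+\varrho(z)}{|z-y|}\,|\varphi|(z).
$$
This function is continuous off the zeros. The Schur test and Proposition \ref{prop:hardy} give
\begin{equation}\label{eq:M}
\|\mathcal M\|_q\le\frac C{2-q}\,\|\varrho\|_q .
\end{equation}

Call an oriented point $z$ {\it short} if $h(z)\le2r(z)$. Integrating $\varrho$ along radii, we obtain
\begin{equation}\label{eq:short}
\frac1{r(y)^2}\int_{z\in N(y,1/2)\text{ short}}d_\rho(y,c_{p(z)})\,|\varphi|(z)\le Cr(y)\mathcal M(y).
\end{equation}
We need two elementary observations. To check them, center the coordinates at $y$ and scale so that $r(y)=1$.

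First, the short points fill a definite part of $N(y,1/5)$. Indeed, orient the disk so that a nearest zero is not above $y$. That zero is visible from every point of $[-\frac18,\frac18]\times[\frac18,\frac17]$, and so these points are short.

Second, let $z\in N(y,1/4)$ be short, and let $h_0$ be the vertical distance from $y$ to the base of the triangle of $z$. Let $R_z$ be the rectangle $|x|\le h_0/4$ between the level of $y$ and the level of this base. Then $R_z$ lies in the union of $N(y,1)$ and the closed triangle of $z$, and one side of $R_z$ lies in the base. Indeed, $h(z)\ge3/44$ and $h_0\le h(z)+1/4\le11/4$. The part of $R_z$ within vertical distance $1/2$ of $y$ lies in the disk, the rest lies in the triangle, and $h_0/4+1/4<10h(z)$.

Say that $L$ is {\it adapted} to $y$ if it contains $u(N(y,1/2))$ and all the arcs $u(R_z)$. The image of a regular vertical trajectory through $y$ is adapted to $y$.

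Let $k_y$ be the probability measure on short points with density proportional to $(r(y)/4-|z-y|)_+$. By the first observation, its density is at most $Cr(y)^{-2}$, and the gradient of the density in $y$ is at most $Cr(y)^{-3}$. Let $P_z(y)$ be the integral of $\eta$ along $[p(z),z]\cup[z,y]$, with the sign fixed by the orientation of $y$. Define
$$
P(y)=\int P_z(y)\,dk_y(z),\qquad\eta_0=\eta-dP .
$$

\begin{lem}\label{lem:form}
{\rm(a)} If $L$ is adapted to $y$, then $\Phi_L(y)-P(y)=\int\Phi_L(p(z))\,dk_y(z)$.

{\rm(b)} We have $|\eta_0|\le C\mathcal M(y)$ almost everywhere on $N(y,1/100)$.

{\rm(c)} Formula {\rm(\ref{eq:normdot})} holds with $\eta_0$ in place of $\eta$.
\end{lem}

\begin{proof}
Inside the union of the disk and the triangle, deform the path defining $P_z(y)$ so that it runs just above the base and then vertically to $y$. The new path lies in $\Omega_L$. So $P_z(y)=\Phi_L(y)-\Phi_L(p(z))$, which gives (a).

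Almost every $y'$ has an adapted line. Hence (\ref{eq:primitive}) and Proposition \ref{prop:cocycle} give
$$
|P_z(y')-P_{z'}(y')|\le Cd_\rho(y,c_{p(z)})+Cd_\rho(y,c_{p(z')})
$$
for short $z,z'\in N(y',1/4)$. Since $dP_z=\eta$, the form $-\eta_0$ is the integral of $P_z$ against the derivative of $k_{y'}$, and this derivative has total mass zero. Now (\ref{eq:short}) gives (b).

Finally, $P$ is bounded, locally Lipschitz off the zeros, and has an integrable gradient. The vertical flow preserves area, so $\int_XdP(e)\,|\varphi|=0$. This is (c).
\end{proof}

\subsection{A differential inequality}

The vertical measured lamination of $\psi$ is $\nu_{-\psi}$. Define
$$
\mathcal E(\varphi,\psi)=\|\varphi\|_1+\|\psi\|_1-2\,i(\nu_\varphi,\nu_{-\psi}).
$$
This function is continuous, and $\mathcal E(\psi,\psi)=0$.

\begin{thm}\label{thm:closed}
If $X$ is closed and $\|\varphi\|_1,\|\psi\|_1\le1$, then
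$$
\tfrac14\|\varphi-\psi\|_1^2\le\mathcal E(\varphi,\psi)\le C\,\omega\big(D(\varphi,\psi)\big)^2 .
$$
\end{thm}

\begin{proof}
By continuity and the density theorem of Douady and Hubbard \cite{DH}, we may assume that $\psi\ne0$ and that its regular vertical trajectories are closed. Fix $\psi$, and let $\varphi\ne\psi$ be generic, of any norm.

Parametrize a vertical trajectory $\ell$ of $\psi$ by $\psi$-arclength $\tau$, and lift it to $\Delta$. Its deck transformation translates an axis $L\subset T$ by $i(\nu_\varphi,\ell)>0$. Let $\zeta(\tau)$ be the coordinate of the projection of $u(\ell(\tau))$ to $L$. The speed of $\ell$ in the $\varphi$-metric is $w=|\varphi/\psi|^{1/2}$, and $|\zeta'|\le|\operatorname{Re}\sqrt{\varphi/\psi}|$. Define $b\ge0$ by $b^2=1+w^2-2\zeta'$. Then
\begin{equation}\label{eq:b}
\mathcal E=\int_Xb^2|\psi|,\qquad|1-\zeta'|\le b,\qquad|1-w|\le\min_\pm\big|1\pm\sqrt{\varphi/\psi}\big|\le b .
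\end{equation}
Thus $|\varphi-\psi|\le b(1+w)|\psi|$, and the Cauchy--Schwarz inequality gives the first inequality of the theorem. It also follows that $\mathcal E>0$ and $\|\varphi\|_1^{1/2}\le1+\mathcal E^{1/2}$.

We now estimate $\dot{\mathcal E}$ for a variation $\varphi_t$. By Lemma \ref{lem:form}(c),
\begin{equation}\label{eq:Edot}
\tfrac12\dot{\mathcal E}=\int_X\eta_0(e)\,|\varphi|-\int\mathfrak a(\ell)\,d\ell,
\end{equation}
where $d\ell$ is the transverse measure on the vertical trajectories of $\psi$. Put $\Lambda=\|\mathcal M\|_q\,\mathcal E^{-1/q}$. Call $y=\ell(\tau)$ {\it good} if $\mathcal M(y)\le\Lambda$ and the average of $b$ over every parameter interval with endpoint $\tau$ is at most $1/100$. Otherwise call it {\it bad}. On almost every trajectory the good points form a closed set. The Hardy--Littlewood inequality on each trajectory, Chebyshev's inequality and (\ref{eq:b}) give
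\begin{equation}\label{eq:bad}
\int_{\rm bad}\big(|\varphi|+|\psi|\big)\le C\mathcal E .
\end{equation}

{\it The axis $L$ is adapted to every good point $y=\ell(\tau)$.} First, $u(y)\in L$, since $\zeta$ is not constant near $\tau$. For $h_1>0$, let $\tau_1>\tau$ be the first time at which $\zeta$ has increased by $h_1$. Then $u(\ell(\tau_1))\in L$ and $\tau_1-\tau\le h_1/0.99$. The geodesic $[y,\ell(\tau_1)]$ has length at most $1.03h_1$ and vertical variation $h_1$. So its horizontal variation is less than $h_1/4$. The same holds backward in time, on the opposite side of $y$. Consider a rectangle with zero-free interior, of height $h_0$ and width $h_0/2$, having $y$ as the midpoint of a horizontal side. For $h_1<h_0$, one of the two geodesics is a straight segment in this rectangle. So the image of the rectangle lies in $L$. This applies to the rectangles $R_z$ and to those with $h_0=r(y)/2$.

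At good times put $F(\tau)=(\Phi_L-P)(\ell(\tau))$. By Lemma \ref{lem:form}(a) and (\ref{eq:primitive}), $F$ increases by $\mathfrak a(\ell)$ over one period. For good times $\tau<\tau'$ we claim that
\begin{equation}\label{eq:F}
|F(\tau')-F(\tau)|\le C\Lambda(\tau'-\tau)+C\int_\tau^{\tau'}\varrho\,w .
\end{equation}
Let $y=\ell(\tau)$ and $y'=\ell(\tau')$. The arc between them has $\varphi$-length at most $1.01(\tau'-\tau)$. If $\tau'-\tau\le r(y)/200$, it stays in $N(y,1/100)$, and Lemma \ref{lem:form}(b) applies. Otherwise $r(y)+r(y')\le C(\tau'-\tau)$. Then Lemma \ref{lem:form}(a), Proposition \ref{prop:cocycle} and (\ref{eq:short}) bound the left side by $C\big(r(y)\Lambda+d_\rho(y,y')+r(y')\Lambda\big)$. This proves (\ref{eq:F}).

Thus $F$ is Lipschitz on the set of good times, and its derivative there is $\eta_0(\ell')$. Apply (\ref{eq:F}) to the complementary intervals. On trajectories without good points use (\ref{eq:closedcurve}) instead. Integrating over all trajectories, we get
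$$
\Big|\int\mathfrak a(\ell)\,d\ell-\int_{\rm good}\eta_0(\ell')\,|\psi|\Big|\le C\int_{\rm bad}(\Lambda+\varrho w)\,|\psi|\le C\Lambda\mathcal E+C\|\varrho\|_2\,\mathcal E^{1/2}.
$$
At almost every good point, $|\ell'-e|=b\le1/100$ in the $\varphi$-metric, and $|\varphi|=w^2|\psi|$. Therefore
$$
\Big|\int_X\eta_0(e)\,|\varphi|-\int_{\rm good}\eta_0(\ell')\,|\psi|\Big|\le C\int_{\rm good}\mathcal Mb\,|\varphi|+C\int_{\rm bad}\mathcal M\,|\varphi|\le C\|\mathcal M\|_q\,\mathcal E^{1-1/q}.
$$
The last step uses H\"older's inequality, (\ref{eq:bad}) and $b^{q/(q-1)}\le b^2$. If $\mathcal E\le4$, then $\|\varphi\|_1\le9$, so $\|\varrho\|_q\le C\|\varrho\|_2\le C\|\dot\Theta\|_2$. Now (\ref{eq:M}) and (\ref{eq:Edot}) give
$$
|\dot{\mathcal E}|\le\frac C{2-q}\,\|\dot\Theta\|_2\,\mathcal E^{1-1/q}.
$$

Regard $\mathcal E$ as a function of $\Theta_{\nu_\varphi}$ on the Euclidean space $(A(X),\|\cdot\|_2)$. By Section \ref{sec:var} it is locally Lipschitz, and the last inequality bounds its gradient almost everywhere on $\{\mathcal E\le4\}$. Hence $\min(\mathcal E,4)^{1/q}$ is Lipschitz with constant $C/(2-q)$. If $\|\varphi\|_1\le1$, then $\mathcal E\le2$, and so
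$$
\mathcal E(\varphi,\psi)\le\Big(\frac{CD}{2-q}\Big)^q,\qquad D=D(\varphi,\psi).
$$
For $0<D\le e^{-2}$ choose $2-q=1/\log(1/D)$. The remaining cases are immediate.
\end{proof}

\section{The stability estimate on arbitrary surfaces}\label{sec:general}

Let $\Pi:\Delta\to X$ be the universal covering of an arbitrary hyperbolic surface, and let $\varphi,\psi\in A(X)$ have norm at most one.

\begin{lem}\label{lem:approx}
There are an exhaustion $K_n$ of $X$, closed surfaces $X_n$ with coverings $\Pi_n:\Delta\to X_n$, and $\varphi_n,\psi_n\in A(X_n)$ with the following properties.

{\rm(a)} $X_n$ contains two disjoint conformal copies of $K_n$. They are interchanged by a conformal involution that preserves $\varphi_n$ and $\psi_n$.

{\rm(b)} Extend $\varphi$ and $\psi$ by zero from the two copies to $X_n$. Their $L^1$-distances to $\varphi_n$ and $\psi_n$ tend to zero.

{\rm(c)} If we identify the first copy with $K_n$, then $\Pi_n\to\Pi$ locally uniformly.
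\end{lem}

\begin{proof}
Let $K\ni\Pi(0)$ be a smoothly bounded, relatively compact domain. Embed a neighborhood of $\overline K$ in a closed surface $Y$ of genus at least two. As in Bers' approximation theorem \cite{Be}, $\varphi1_K$ is an $L^1$-limit of meromorphic differentials with simple poles in $Y\setminus\overline K$. Indeed, a bounded Beltrami differential that annihilates all of these is $\bar\partial$ of a continuous vector field. By the residue theorem this field vanishes off $K$. By Stokes' theorem the Beltrami differential then annihilates $\varphi1_K$.

Approximate $\varphi1_K$ and $\psi1_K$ in this way. Let $Z\subset Y\setminus\overline K$ be a finite set containing the poles, with an even number of points in each component. There is a double cover of $Y$ branched over $Z$ and trivial over $\overline K$. The approximations lift to holomorphic differentials on it.

Compose its universal covering, normalized at $0$ like $\Pi$, with the projection to $Y$. As $Z$ becomes dense in $Y\setminus K$, these maps form a normal family. By the Schwarz lemma, their derivatives at $0$ are at least that of the universal covering $\Pi_K$ of $K$. All preimages of $Z$ are critical points. So by Hurwitz's theorem a limit map omits $Y\setminus\overline K$, and being open it maps into $K$. By the Schwarz lemma it equals $\Pi_K$. The Schwarz lemma also gives $\Pi_K\to\Pi$ as $K$ exhausts $X$. A diagonal choice proves the lemma.
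\end{proof}

In particular $\varphi_n\to\varphi$ locally uniformly in $\Delta$, and at each point the injectivity radii are bounded below. If $\varphi=0$ we take $\varphi_n=0$, and likewise for $\psi$.

\begin{lem}\label{lem:conv}
$\Theta_{\nu_{\varphi_n}}\to\Theta_{\nu_\varphi}$ locally uniformly in $\Delta$.
\end{lem}

\begin{proof}
Lemma \ref{lem:mass}(a) gives local bounds. So it suffices to prove convergence at an arbitrary point, which we take to be $0$. Assume $\varphi\ne0$. Constants in this proof may depend on the data, but not on $n$, $N$ or $R'$ below.

{\it Transversals.} Choose $R$ so that $\varphi$ has no zero on $\partial B_R$. Cover this circle by finitely many open rectangles of $\varphi$, with disjoint vertical cross-sections $J^1,\dots,J^k$. Let $J^i_n$ be nearby vertical arcs of $\varphi_n$ of the same lengths, identified with $J^i$ by arclength. For large $n$, every regular horizontal trajectory of $\varphi_n$ that meets $B_R$ crosses some $J_n^i$. It crosses each of them at most once.

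Let $I_n^{ij}\subset J^i$ be the set of points whose $\varphi_n$-trajectory crosses $J^j_n$, and define $I^{ij}$ for $\varphi$ in the same way. By the Gauss--Bonnet formula, two such trajectories bound a Euclidean rectangle together with the two arcs. So these sets are intervals, up to countable sets. We claim that $I_n^{ij}\to I^{ij}$. Compact rectangles of $\varphi$ persist for $\varphi_n$. Conversely, the rectangles of $\varphi_n$ have bounded widths, because horizontal arcs minimize flat length. Extend them by a fixed amount beyond both arcs. If their heights do not tend to zero, their natural parametrizations subconverge, by Montel's theorem, to that of a rectangle of $\varphi$ joining $J^i$ to $J^j$. This proves the claim.

{\it Tails.} Let $\ell_n(z)$ be the $\varphi_n$-trajectory through $z$. Let $a_n(z,R')$ be the length of the radial projection of $\ell_n(z)\setminus B_{R'}$ to $S^1$. We claim that
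\begin{equation}\label{eq:sweep}
\lim_{R'\to\infty}\ \limsup_{n\to\infty}\int_{J^i}a_n(z,R')=0 .
\end{equation}
By (\ref{eq:poincare}), $\int_\Delta e^{-5d(0,\cdot)/4}|\varphi_n|\le C$. Hence the integral of $e^{-d(0,\cdot)/4}|\varphi_n|^{1/2}$ along a radius has bounded mean. It is at most $N\ge1$ outside a set of radii of measure $C/N$. Let $z_t$ be the point of $\ell_n(z)$ at signed flat distance $t$ from $z$, and put $d_t=d(0,z_t)$. If $z_t$ lies on one of the remaining radii, then $1+|t|\le CNe^{d_t/4}$. The angular speed of $z_t$ is at most $Ce^{-d_t}|\varphi_n|_h^{-1/2}(z_t)$. Therefore
$$
a_n(z,R')\le\frac CN+CN^{5/4}e^{-R'/16}\int_{\mathbb R}(1+|t|)^{-5/4}\,e^{-5d_t/8}\,|\varphi_n|_h^{-1/2}(z_t)\,dt .
$$
Integrate over a $\varphi_n$-rectangle of fixed width around $J_n^i$. The map $z\mapsto z_t$ is injective there and preserves flat area. By the Cauchy--Schwarz inequality, the integral of $e^{-5d_t/8}|\varphi_n|_h^{-1/2}(z_t)$ is at most $C\big(\int_\Delta e^{-5d(0,\cdot)/4}dA\big)^{1/2}$ for each $t$. Letting $R'\to\infty$ and then $N\to\infty$ proves (\ref{eq:sweep}).

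{\it Endpoints.} Add rectangles and transversals for a circle $\partial B_{R'}$. For almost every $z\in J^i$, choose a compact arc of the $\varphi$-trajectory $\ell(z)$ that contains all its passages through these rectangles. Take its ends as close as we wish to the endpoints of $\ell(z)$. For large $n$, the trajectory $\ell_n(z)$ follows this arc closely and crosses exactly the same transversals as $\ell(z)$. So its two remaining rays miss $B_{R'}$. By (\ref{eq:sweep}), the endpoints of $\ell_n(z)$ converge in measure to those of $\ell(z)$.

The quantity $\theta_g(0)$ is a bounded continuous function of the endpoints of $g$. So its integral over the trajectories through $J^i\setminus\bigcup_{j<i}I^{ij}_n$ converges, for each $i\le k$. By Lemma \ref{lem:mass}(b), the other trajectories contribute $O(e^{-R/2})$, uniformly in $n$ and $R$. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
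Apply Lemma \ref{lem:mass}(a) on $X_n$ to the two copies of a large compact subset of $X$. By Lemma \ref{lem:approx}(c), the $R$-neighborhood of each copy eventually lies in the copy of a fixed compact set. There Lemma \ref{lem:conv} applies, and outside it the Petersson series have uniformly small $L^2$-norms. Hence
$$
\limsup_{n\to\infty}D(\varphi_n,\psi_n)^2\le2D(\varphi,\psi)^2 .
$$
Also $\|\varphi_n-\psi_n\|_1\to2\|\varphi-\psi\|_1$. Apply Theorem \ref{thm:closed} to $\varphi_n/3$ and $\psi_n/3$, and let $n\to\infty$.
\end{proof}

\section{The logarithm is necessary}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We first construct two nearby surfaces and differentials on them that have the same horizontal lamination and substantially different vertical laminations.

Let $n$ be large and let $Z$ be the cylinder $\{x+iy:|y|<n\}/(x\sim x+2n)$. Let $\mathsf g$ be its Green's function, with singularity $-\log|z-w|$. Put $z_j^\pm=2j\pm e^{-n}$ for $j\in\mathbb Z/n$. For a small absolute constant $\kappa>0$, define
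$$
v_0=\sum_j\big(\mathsf g(\cdot,z_j^+)-\mathsf g(\cdot,z_j^-)\big),\qquad
f=\sum_{1\le j\le\kappa n}\mathsf g(\cdot,z_j^+),\qquad v_t=v_0+tf,
$$
where $0\le t\le e^{-10n}$. The function $v_0$ is odd under reflection in each line $x=k$, $k\in\mathbb Z$. So $|v_0|$ is the Green's function of each rectangle $[k,k+1]\times[-n,n]$.

At the midpoints of the horizontal sides of these rectangles, $|\partial_yv_0|\ge ce^{-5n}$ and the signs alternate. On $\partial Z$ we have $|\partial_yf|\le C$. Hence $\partial v_t$ vanishes between any two consecutive midpoints. On the double of $Z$, which is a torus, it has $4n$ simple poles. So these $4n$ zeros are simple and there are no others. By continuity in $t$, the set $\{v_t=0\}$ in $Z$ consists of $2n$ disjoint arcs. They cut $Z$ into disks, each containing one pole, and on each disk $|v_t|$ is a multiple of the Green's function.

Let $Y_t$ be the double of $\{|v_t|\le n\}\subset\overline Z$. The differential $-4(\partial v_t)^2$ extends to $\phi_t\in A(Y_t)$. It has $2n$ horizontal cylinders, of height $2n$ and circumference $2\pi$ or $2\pi(1+t)$. Thus $\|\phi_t\|_1\le Cn^2$, and the weighted multicurve $\mu=\nu_{\phi_t}$ does not depend on $t$.

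The marked surfaces $Y_0$ and $Y_t$ are at Teichm\"uller distance at most $Ct$. To see this, use $s=|v_0|$ and its harmonic conjugate as coordinates in a rectangle. There $f$ is the sum of $s$ or $0$ and a harmonic function bounded by $Cn$. So for $n/2\le s\le2n$, the function $|v_t|-s$ is $O(tn)$ and has gradient $O(t)$. Interpolating between $s$ and $|v_t|$ over $n/2\le s\le3n/4$ gives a map of dilatation $1+O(t)$.

For $-\kappa n\le k\le0$, let $\lambda_k\subset Z$ be a circle around the two holes at $z_k^\pm$, and put $\lambda=\sum_k\lambda_k$. This multicurve is disjoint from $\mu$. The annuli $2e^{-n}<|z-2k|<1$ in $Y_0$ are disjoint and have moduli at least $cn$. Hence $\Ext(\lambda)\le C$ on $Y_0$, and on all surfaces within distance $Ct$ of it.

The $\phi_t$-geodesic homotopic to $\lambda_k$ is the horizontal boundary of the union of two adjacent disks. Its length is $4\pi-2l_k(t)$, where $l_k(t)$ is the flux of $\nabla v_t$ across their common arc. On $\partial Z$, between an endpoint of this arc and the line $x=2k$, the derivatives $\partial_yv_0$ and $\partial_yv_t$ have opposite signs. So $|\partial_yv_t|\le Ct$ there, and
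$$
l_k(t)-l_k(0)=t\int_{-n}^n\partial_xf(2k+iy)\,dy+O(t).
$$
The flux of $\nabla\mathsf g(\cdot,z_j^+)$ across the line $x=2k$ depends only on $(z_j^+-2k)/n$. It tends to $\pi$ as this ratio decreases to zero. Fix $\kappa$ so small that it is at least $1$ for all our $j$ and $k$. Summing, we obtain for large $n$
\begin{equation}\label{eq:flux}
i(\lambda,\nu_{-\phi_0})-i(\lambda,\nu_{-\phi_t})\ge cn^2t .
\end{equation}

Now take $t=e^{-10n}$ and $\epsilon=t^2$. For $Y$ on the Teichm\"uller segment from $Y_0$ to $Y_t$, let $\varphi_Y,\psi_Y\in A(Y)$ have horizontal laminations $\mu+\epsilon\lambda$ and $\mu$. Their norms are at most $C_0n^2$, with $C_0$ absolute. By Lemma \ref{lem:mass}(a),
$$
D(\varphi_Y,\psi_Y)\le C\epsilon,\qquad D_Q(\varphi_Y,\psi_Y)\le C(Q)\epsilon .
$$
After scaling, Theorem \ref{thm:closed} gives $0\le\mathcal E(\varphi_Y,\psi_Y)\le C\epsilon^2n^2$. By the definition of $\mathcal E$,
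$$
\Ext_Y(\mu+\epsilon\lambda)-\Ext_Y(\mu)=2\epsilon\,i(\lambda,\nu_{-\psi_Y})+\mathcal E(\varphi_Y,\psi_Y).
$$
By (\ref{eq:flux}), the left side changes by at least $c\epsilon n^2t$ along the segment, whose length is at most $Ct$. Gardiner's formula \cite{G2} states that the derivative of $\Ext(\nu_\varphi)$ in the direction of a Beltrami differential $\beta$ is $-2\operatorname{Re}\int\beta\varphi$. So the derivative of the left side along the segment is at most $2\|\varphi_Y-\psi_Y\|_1$ in absolute value. Hence $\|\varphi_Y-\psi_Y\|_1\ge c\epsilon n^2$ for some $Y$.

Let $X_n$ be this surface, and let $\varphi_n,\psi_n$ be $\varphi_Y,\psi_Y$ divided by $C_0n^2$. Then
$$
\|\varphi_n-\psi_n\|_1\ge c\epsilon,\qquad D(\varphi_n,\psi_n)\le C\epsilon/n,\qquad D_Q(\varphi_n,\psi_n)\le C(Q)\epsilon/n .
$$
Since $\epsilon=e^{-20n}$, we have $\omega(C\epsilon/n)\le C'\epsilon$, and the theorem follows.
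\end{proof}

\end{document}
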